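\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Global Structural Stability of the Riemann Problem for Generic $n\times n$ Systems of Hyperbolic Conservation Laws}
\author{Claude}
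\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Riemann problem of a generic strictly hyperbolic $n\times n$ system is structurally stable for all data at once. Fix a compact semialgebraic set of states and a bound on the number and length of the waves. For an open dense set of smooth fluxes, every datum has finitely many solutions, and a small perturbation of the flux changes the space of solutions and its map to the space of data only by homeomorphisms that are near the identity and preserve wave types. No data are excluded, and neither genuine nonlinearity nor regularity of the Hugoniot loci is assumed. The bound is unnecessary for Lax solutions of genuinely nonlinear systems, for Liu solutions of small oscillation, and for all Liu solutions when shocks strictly dissipate a convex entropy. The main tool is \emph{generic transfer}: each first-order property of a generic analytic flux and its rarefaction flows holds for all nearby smooth fluxes. It uses no transversality, and so it also gives stable wave diagrams within constrained models such as gas dynamics, hyperelasticity, and particle-laden thin films.
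\end{abstract}

\noindent\textbf{Key words.} conservation laws, Riemann problem, structural stability, genericity, composite waves, o-minimality, resolution of singularities.

\noindent\textbf{MSC codes.} 35L65, 35L67, 37C20, 03C64, 32B20.

\section{Introduction}

Lax~\cite{Lax} showed that for a genuinely nonlinear system the Riemann data near a constant state fall into $2^n$ regions, one for each sequence of shocks and rarefactions. With strong waves, or without genuine nonlinearity, the picture is far richer. Composite waves appear, Hugoniot loci bifurcate, and solutions merge or disappear. To solve the Riemann problem for a model is to describe this whole picture. We prove that for a generic flux the picture survives perturbation.

Consider the system and the initial data
\begin{equation}\label{eq:cl}
u_t+F(u)_x=0,\qquad
u(x,0)=\begin{cases}u_l,&x<0,\\ u_r,&x>0,\end{cases}
\end{equation}
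where $U\subset\R^n$ is open and $F\in C^\infty(U;\R^n)$. Solutions take values in a fixed compact semialgebraic set $K\subset U$, for example a ball or a finite union of boxes. The set $K$ need not be small. We make one standing assumption.

\begin{assumption}[Strict hyperbolicity]\label{ass:SH}
On $K$, the matrix $A=DF$ has real eigenvalues $\lambda_1<\dots<\lambda_n$.
\end{assumption}

\subsection{Prior work and motivation}

Structural stability can be asked of one Riemann solution or of the whole Riemann problem. For one solution, Schecter, Marchesin, and Plohr~\cite{SMP} classified the stable wave sequences of $2\times2$ systems. Tan and Bertozzi~\cite{TB2,TBn} proved that, for almost every $(u_l,u_r)$, every Lax solution with $n$ waves is stable under $C^2$ perturbations of the flux. They assume genuine nonlinearity and a regular manifold hypothesis on the Hugoniot loci.

These results leave out the data at which the wave pattern or the number of solutions changes. Such data form the boundaries in the picture, and stability of single solutions says nothing about how the boundaries meet. For $n=2$, Furtado~\cite{Furtado} studied the stability of wave curves, and Schecter, Plohr, and Marchesin~\cite{SPM} classified the degeneracies of codimension one. In the space of data, however, degeneracies of every codimension up to $2n$ occur.

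The wave manifold of Isaacson, Marchesin, Palmeira, and Plohr~\cite{IMPP} was introduced to treat the problem globally. It has been developed in detail for pairs of conservation laws, mainly with quadratic flux~\cite{AEMP,ELLMPP}. As noted in~\cite{TBn}, the goal of this approach is stability for all data simultaneously. The underlying question is whether fluxes with this global stability are dense. For vector fields the corresponding answer is positive on compact orientable surfaces~\cite{Peixoto} and negative in higher dimensions~\cite{Smale}. For Riemann problems we know of no earlier answer, even when $n=2$.

\subsection{New contributions}

The usual route to such a theorem is the Thom--Mather theory~\cite{GWPL}, which rests on multijet transversality. Two features of~\eqref{eq:cl} obstruct it. Rarefaction curves depend nonlocally on $F$. Also, waves satisfy identities that no perturbation of $F$ removes, such as the second-order contact between shock and rarefaction curves. A physical model adds identities of its own.

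Our first contribution is a replacement for transversality. For an analytic flux, the space of Riemann solutions is definable in an o-minimal structure and can be triangulated. The assertion that a given formula defines this triangulation is a first-order sentence. Theorem~\ref{thm:transfer} shows that, if the analytic flux is generic, each true sentence stays true for all \emph{smooth} fluxes in a neighborhood. No degeneracy has to be classified.

Grigoriev~\cite{Grigoriev} and Le Gal~\cite{LeGal} showed that generic smooth functions generate o-minimal structures, and Grigoriev pointed out the relevance of this to Mather's theorem. Miller~\cite{Miller} studied generic families in quasianalytic classes. What we add is persistence on an open set of smooth functions, with flows and arbitrary identities allowed. The proof uses the resolution theorem of Bierstone and Milman~\cite{BM}, Gabrielov's theorem of the complement~\cite{Gabrielov}, and a parametrization argument of the kind found in~\cite{RSW}.

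Our second contribution is that a generic flux has finitely many solutions of bounded size for \emph{every} datum (Proposition~\ref{prop:finite}). This allows us to triangulate the data map itself. The proof shows that a curve of solutions would force infinitely many adjoint solutions into a space of dimension $2n$.

\subsection{Main results}

The size of a solution is the largest of its number of waves and the lengths of its rarefaction arcs. We prove three theorems.
\begin{enumerate}
\item[(i)] \textbf{Global structural stability} (Theorem~\ref{thm:global}). For all $n$ and $N$, an open dense set of fluxes is globally structurally stable up to size $N$. The same holds among the fluxes with a given analytic, strictly convex entropy.
\item[(ii)] \textbf{Constrained models} (Theorem~\ref{thm:models}). In any model built analytically from constitutive functions, the diagram of solution sets over the data is stable for an open dense set of constitutive functions.
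\item[(iii)] \textbf{Removal of the size bound} (Theorem~\ref{thm:nosize}). No bound is needed for strict Lax solutions of genuinely nonlinear systems, which include all solutions considered in~\cite{TBn}. None is needed for Liu solutions of small oscillation, or for Liu solutions of any amplitude under strict entropy dissipation.
\end{enumerate}
All three concern solutions with finitely many waves; see~\cite{PSM} for self-similar solutions that are only bounded. Perturbations must be small in a $C^r$ norm, and we do not estimate $r$. Remark~\ref{rem:C2} shows that $r=2$ is not enough.

\subsection{Outline}

Section~\ref{sec:waves} defines the solution spaces and the models. Section~\ref{sec:transfer} proves the transfer theorem, and Section~\ref{sec:main} proves the main theorems. Section~\ref{sec:apps} gives applications, and Section~\ref{sec:end} lists open questions. Appendix~\ref{app:background} states the results that we quote, and Appendix~\ref{app:proofs} proves two auxiliary results.

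\section{Geometric Theory for Riemann Solutions}\label{sec:waves}

\subsection{Waves and chains}

Let $r_k$ be a unit right eigenvector of $A$, defined up to sign, and let $l_k$ be the left eigenvector with $l_kr_k=1$.

\begin{definition}[Waves]
A \emph{$k$-shock} from $u_-\in K$ to $u_+\in K$ with speed $s$ satisfies
\begin{equation}\label{eq:shock}
F(u_+)-F(u_-)=s(u_+-u_-),\qquad \lambda_k(u_+)\le s\le\lambda_k(u_-).
\end{equation}
Its end speeds are $\omega^-=\omega^+=s$. It is \emph{proper} if $u_-\ne u_+$.

A \emph{$k$-rarefaction} from $u_-$ to $u_+$ is a unit speed integral curve $\gamma:[0,\ell]\to K$ of the line field $\R r_k$, with these end points, along which $\lambda_k$ is nondecreasing. Its end speeds are $\omega^\pm=\lambda_k(u_\pm)$. It is \emph{proper} if $\ell>0$ and $\lambda_k\circ\gamma$ is strictly increasing.
\end{definition}

Condition~\eqref{eq:shock} is Lax's condition with equality allowed, so it admits sonic shocks and contact discontinuities. Stronger criteria will be recorded in the type of a solution.

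\begin{definition}[Chains and solutions]
A \emph{chain} consists of states $u^{(0)},\dots,u^{(m)}\in K$, $m\ge0$, and waves from $u^{(i-1)}$ to $u^{(i)}$ such that $\omega_i^+\le\omega_{i+1}^-$. Its \emph{size} is the largest of $m$ and the lengths of its rarefactions. It is \emph{reduced} if all waves are proper and $\omega_i^+<\omega_{i+1}^-$ whenever waves $i$ and $i+1$ are both shocks or both rarefactions.

Give the right state of a shock the speed $s$, and a point of a $k$-rarefaction the speed $\lambda_k$. The \emph{profile} $w(\xi)$ of a chain is the last point along it with speed at most $\xi$, or $u^{(0)}$ if there is none. A \emph{Riemann solution} is the profile of a reduced chain.
\end{definition}

Profiles are right-continuous, and $w(x/t)$ is a weak solution of~\eqref{eq:cl}. A Riemann solution determines its reduced chain. We write $\cR_N(F)$ for the set of Riemann solutions of size at most $N\in\mathbb N$, with the distance $\|w-\tilde w\|=\int|w-\tilde w|e^{-|\xi|}\,d\xi$. The \emph{data map} is
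\[
\Pi:\cR_N(F)\to K^2,\qquad \Pi(w)=(u^{(0)},u^{(m)}).
\]

\begin{lemma}\label{lem:chains}
\textup{(a)} If wave $i$ of a chain belongs to family $k_i$, then $k_i\le k_{i+1}$. If $k_i=k_{i+1}$, then $\omega_i^+=\lambda_{k_i}(u^{(i)})=\omega_{i+1}^-$.

\textup{(b)} If $F$ is analytic, the profile of any chain of size at most $N$ lies in $\cR_{N^2}(F)$.
\end{lemma}

\begin{proof}
Part (a) follows from $\lambda_{k_i}(u^{(i)})\le\omega_i^+\le\omega_{i+1}^-\le\lambda_{k_{i+1}}(u^{(i)})$.

For (b), analyticity makes $\lambda_k$ strictly increasing or constant on each rarefaction. In the second case $F(\gamma)-\lambda_k\gamma$ is constant, and we replace the wave by a shock. Two adjacent shocks of equal speed, with families $k\le k'$, merge into a $k$-shock. Two adjacent proper rarefactions with a common end speed merge into one. Merging and deleting trivial waves repeatedly gives a reduced chain with the same profile.
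\end{proof}

\subsection{Wave types}

Fix an integer $C_0\ge2$, as large as desired. A shock satisfies \emph{Liu's condition}~\cite{Liu} if $u_-$ and $u_+$ lie in the same connected component of
\begin{equation}\label{eq:liu}
\bigl\{u\in K:\ |u-u_-|\le C_0|u_+-u_-|,\ \ F(u)-F(u_-)=\sigma(u-u_-)\text{ for some }\sigma\ge s\bigr\}.
\end{equation}
This form makes sense for singular Hugoniot loci. The constant $C_0$ prevents a weak shock from qualifying through a long loop of the locus. A \emph{Liu solution} is a Riemann solution all of whose shocks satisfy this condition.

\begin{definition}[Type]
The \emph{type} of a Riemann solution records which of its waves are shocks, the signs of all differences among the numbers $\omega_i^\pm$ and $\lambda_k(u^{(j)})$, which shocks satisfy Liu's condition, and which states and arcs meet $\partial K$. If an entropy pair $(\eta,q)$ is given, it also records for each shock the sign of the dissipation
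\[
D=s\bigl(\eta(u_+)-\eta(u_-)\bigr)-\bigl(q(u_+)-q(u_-)\bigr).
\]
\end{definition}

Only finitely many types occur in $\cR_N(F)$. A map that preserves types preserves the strict Lax, Liu, and entropy conditions, and every sonic attachment.

\subsection{Models}

Let $\Omega\subset\R^e$ be open, and give $\cV=C^\infty(\Omega;\R^{e'})$ the topology of locally uniform convergence of all derivatives. A \emph{model} assigns to each constitutive function $\theta\in\cV$ the flux
\begin{equation}\label{eq:model}
F_\theta(u)=\Psi\Bigl(u,\bigl((\partial^\nu\theta)(\varpi(u))\bigr)_{|\nu|\le j}\Bigr),
\end{equation}
where $\varpi:U\to\Omega$ and $\Psi$ are real analytic. Let $\cO\subset\cV$ be the open set on which $F_\theta$ satisfies Assumption~\ref{ass:SH}, and write $\cR_N(\theta)=\cR_N(F_\theta)$.

The \emph{full model} is $F_\theta=\theta$. For the \emph{entropy model}, let $U$ be convex, let $\eta$ be analytic with $D^2\eta>0$, and put $\Omega=\nabla\eta(U)$ and $F_\theta=\nabla\theta\circ\nabla\eta$. These are exactly the fluxes that have $\eta$ as an entropy. The entropy flux is $q=\nabla\eta\cdot F_\theta-\theta\circ\nabla\eta$.

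\section{Generic Transfer}\label{sec:transfer}

This section does not involve conservation laws. Let $\cA$ be the Fr\'echet space of entire maps $\mathbb C^e\to\mathbb C^{e'}$ that are real on $\R^e$. Restriction embeds $\cA$ continuously and densely in $\cV$.

\subsection{Natural functions}

\begin{definition}
A real function $f(x,\theta)$ on an open subset of $\R^m\times\cV$, $m\ge0$, is \emph{natural} if it is smooth in $x$, all its $x$-derivatives of order $\ge0$ are jointly continuous, and $(x,t)\mapsto f(x,\theta+t\zeta)$ is real analytic on its domain for all $\theta,\zeta\in\cA$.
\end{definition}

The components of $F_\theta$ are natural. By the implicit function theorem and the dependence of solutions of ODEs on parameters, so are simple eigenvalues, local unit eigenvector fields, and their local flows.

The following operations preserve natural functions:
\begin{enumerate}
\item[(O1)] sums, products, adding dummy variables, composition in $x$, and differentiation in $x$;
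\item[(O2)] the divided difference $\bigl(f(x,s,\theta)-f(x,t,\theta)\bigr)/(s-t)$, extended to $s=t$ by continuity;
\item[(O3)] solving $f(x,y,\theta)=0$ for $y\in\R$ near a zero at which $\partial_yf\ne0$.
\end{enumerate}
A \emph{system} is a family of natural functions that contains the coordinates and the rational constants, is closed under (O1) and (O2), and contains a local solution through each zero as in (O3). Since $\R^m\times\cV$ is second countable, countably many local solutions suffice for each $f$. Hence every countable family lies in a countable system.

\begin{definition}
A system is \emph{faithful} at $\theta_0\in\cA$ if every member $f$ for which $f(\cdot,\theta_0)$ is defined and vanishes near a point $a$ vanishes on a neighborhood of $(a,\theta_0)$ in $\R^m\times\cV$.
\end{definition}

\begin{lemma}[Generic base points]\label{lem:generic}
Let $\cE$ be a countable family of natural functions. For a residual set of $\theta_0\in\cA$ there is a system $\cS\supset\cE$, faithful at $\theta_0$, such that every real number equals $f(\theta_0)$ for some $f\in\cS$ with $m=0$.
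\end{lemma}

\begin{proof}
Let $\cS_0\supset\cE$ be a countable system. Take $f\in\cS_0$ and a set $B\times\cN$ in its domain, from a countable base of convex open products. Suppose $f\not\equiv0$ there. By density, $f(x,\theta_1)\ne0$ for some $x\in B$ and $\theta_1\in\cA\cap\cN$. For any $\theta\in\cA\cap\cN$, the function $f(x,\theta+t(\theta_1-\theta))$ is analytic in $t\in[0,1]$ and not identically zero, so it is nonzero for small $t>0$. Thus the relatively closed set $\{\theta\in\cA\cap\cN:f(\cdot,\theta)\equiv0\text{ on }B\}$ is nowhere dense in $\cA$. Outside the union of these countably many sets, $\cS_0$ is faithful.

Fix such a $\theta_0$. By Zorn's lemma there is a maximal faithful system $\cS\supset\cS_0$. Suppose that $c\in\R$ is not the value at $\theta_0$ of any member with $m=0$. The functions $f(x,c,\theta)$, with $f(x,t,\theta)$ in $\cS$, form a system $\cS'$ that contains $\cS$ and the constant $c$. We show that $\cS'$ is faithful, which contradicts maximality.

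Let $f(\cdot,c,\theta_0)$ vanish near $a$, and let $x$ be a rational point near $a$. If $f(x,\cdot,\theta_0)$ had a zero of finite order $d$ at $c$, then (O3) applied to $\partial_t^{d-1}f(x,t,\theta)=0$ would give a member with $m=0$ and value $c$. So all $t$-derivatives of $f$ vanish at $(x,c,\theta_0)$. By continuity this holds for all $x$ near $a$. By analyticity $f(\cdot,\cdot,\theta_0)$ vanishes near $(a,c)$. Since $\cS$ is faithful, $f$ vanishes near $(a,c,\theta_0)$.
\end{proof}

We call such a $\theta_0$ \emph{generic} for $\cE$. Generic points are dense in $\cV$. Fix one, together with $\cS$.

\subsection{Deformations and formulas}

A function is of \emph{class $\cQ$} if it is locally of the form $f(\cdot,\theta_0)$ with $f\in\cS$. Such functions are analytic. The class contains all real polynomials and is closed under composition and differentiation. It is closed under reciprocals and local inverses of maps by repeated use of (O3), and under division by a coordinate by (O2). Thus the resolution theorem, Theorem~\ref{thm:BM}, holds within $\cQ$.

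Let $f$ be of class $\cQ$ near a compact set $B$. Cover $B$ by the interiors of finitely many closed balls, near each of which $f$ is given by a member of $\cS$. By faithfulness and compactness, these members agree on the overlaps for $\theta$ near $\theta_0$. They define a smooth function $f^\theta$ near $B$, the \emph{deformation} of $f$, which is unique for $\theta$ near $\theta_0$. By uniqueness, deformation commutes with the operations (O1). It fixes polynomials with rational coefficients, and it sends $f(\cdot,\theta_0)$ to $f(\cdot,\theta)$ when $f\in\cE$. A real constant $c$ also has a deformation $c^\theta$, which may differ from $c$.

Consider the language of ordered rings with one extra symbol for each function of class $\cQ$ near a compact box $B$ with rational vertices. Real constants are included. In the structure $M_\theta$, whose underlying ordered field is $\R$, this symbol denotes $f^\theta$ on $B$ and $0$ elsewhere. A formula is built from equations and inequalities by Boolean operations and quantifiers over real numbers. It has finitely many symbols, so it has a meaning in $M_\theta$ for all $\theta$ near $\theta_0$. A \emph{sentence} is a formula without free variables. For example, the assertion that a given formula defines a homeomorphism between two sets given by formulas is a sentence.

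The words \emph{true} and \emph{definable} refer to $M_{\theta_0}$. By Theorem~\ref{thm:Gab}, this structure is o-minimal, and every definable set is defined by an existential formula. A sentence \emph{persists} if it holds in $M_\theta$ for all $\theta$ in a neighborhood of $\theta_0$ in $\cV$.

A \emph{basic set} and its deformation are given by
\[
S^\theta=\{z\in B:\operatorname{sign}f_i^\theta(z)=\epsilon_i\text{ for all }i\},\qquad S=S^{\theta_0},
\]
where $B$ is a compact rational box, the finitely many $f_i$ are of class $\cQ$ near $B$, and $\epsilon_i\in\{-1,0,1\}$.

\begin{lemma}\label{lem:basic}
On a bounded range of its free variables, an existential formula defines a finite union of coordinate projections of sets $S^\theta$, with the same basic sets for all $\theta$ near $\theta_0$.
\end{lemma}

\begin{proof}
Introduce a variable for each subterm and pass to disjunctive normal form. Each disjunct consists of sign conditions on integer polynomials and of conditions ``$z\in B$, $y=f(z)$'', with separate variables $z,y$ for each occurrence of a symbol. These variables are bounded. Each other quantified variable lies in $[-1,1]$ or is the reciprocal of a nonzero number in $[-1,1]$. Split into cases and clear denominators.
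\end{proof}

A \emph{$d$-patch} in $S$ is a map $\rho$ of class $\cQ$ near $[0,1]^d$ with $\rho((0,1)^d)\subset S$. We call $\rho((0,1)^d)$ its image.

\begin{lemma}[Parametrization]\label{lem:param}
Let $S\subset\R^k$ be a basic set.

\textup{(a)} $S$ is a finite union of images of patches. If one of its defining equations is not an identity, these can be taken to be $d$-patches with $d<k$.

\textup{(b)} For a coordinate projection $\pi:\R^k\to\R^m$, $m\ge1$, there are finitely many $m$-patches in $S$ whose projected images cover $\pi(S)$ up to a null set.
\end{lemma}

The proof is in Appendix~\ref{app:param}. By Lemma~\ref{lem:basic} and part (a), every bounded definable set is a finite union of images of patches.

\subsection{The transfer theorem}

\begin{theorem}[Generic transfer]\label{thm:transfer}
Let $\theta_0$ be generic for $\cE$.

\textup{(a)} Every true sentence persists.

\textup{(b)} If a formula defines a nonempty compact set in $M_{\theta_0}$, then on a neighborhood of $\theta_0$ it defines compact sets that vary continuously with $\theta$ in the Hausdorff distance.
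\end{theorem}

\begin{proof}
We treat universal sentences first, and then one alternation of quantifiers.

\step{Step 1. Universal sentences.}
By Lemma~\ref{lem:basic}, we must show that $S\ne\emptyset$ whenever there are $\theta_j\to\theta_0$ and $x_j\in S^{\theta_j}$. We pass to subsequences freely. We may assume that $x_j\to a$, and that the affine functions defining $B$ are among the $f_i$. If some $f_i$ vanishes near $a$, so does its deformation, and we discard it. Apply Theorem~\ref{thm:BM} near $a$ to the product of the remaining $f_i$.

We lift the sequence $x_j$ through the resolution. In local coordinates each blowing-up is composed of a diffeomorphism $\psi$ of class $\cQ$ and a standard chart
\[
y=(z_1,\ z_1z_2,\dots,z_1z_c,\ z_{c+1},\dots,z_k),
\]
up to a permutation of coordinates. A convergent sequence lifts through $\psi^{\theta_j}$, because $\psi^\theta\circ(\psi^{-1})^\theta$ is the identity. The standard charts are their own deformations. Choose the chart in which $|y_1|$ is the largest of $|y_1|,\dots,|y_c|$ along a subsequence. Then the points have lifts with $|z_2|,\dots,|z_c|\le1$, and a subsequence of the lifts converges.

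After the last blowing-up, take normal crossing coordinates centered at the limit point. We obtain a germ $\rho$ of class $\cQ$ and points $z_j\to0$ with
\[
x_j=\rho^{\theta_j}(z_j),\qquad f_i(\rho(z))=z^{\nu_i}e_i(z),\qquad e_i(0)\ne0,
\]
where each $e_i$ is of class $\cQ$. Deforming the second identity gives $f_i^{\theta_j}(x_j)=z_j^{\nu_i}e_i^{\theta_j}(z_j)$. For large $j$ this has the sign of $z_j^{\nu_i}e_i(z_j)=f_i(\rho(z_j))$. Hence $\rho(z_j)\in S$.

\step{Step 2. One alternation.}
We prove the following by induction on $m$.
\begin{quote}
$(H_m)$\quad If $\varphi$ and $\chi$ are existential formulas in $x\in\R^m$ and $\forall x\,(\varphi\Rightarrow\chi)$ is true, then this sentence persists.
\end{quote}
It suffices to treat $\forall x\,\chi$. Indeed, choose an existential $\varphi'$ that is equivalent to $\neg\varphi$ in $M_{\theta_0}$. Then $\forall x\,\neg(\varphi\wedge\varphi')$ persists by Step~1, and only $\forall x\,(\varphi'\vee\chi)$ remains.

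For $m=0$, substitute real constants that witness $\chi$ and apply Step~1.

Let $m\ge1$. Using the bijection $t\mapsto t/(1+|t|)$, we may let $x$ range over $I^m$, where $I=(-1,1)$. Lemmas~\ref{lem:basic} and~\ref{lem:param}(b) give finitely many maps $\phi_j=\pi_j\circ\rho_j$ such that the sets $\phi_j((0,1)^m)$ cover almost all of $I^m$. The inclusion of the image of $\rho_j$ in its basic set is a universal sentence. Hence $\chi$ holds in $M_\theta$ at every point of $\phi_j^\theta((0,1)^m)$. Put
\[
Z_j^\theta=\partial[0,1]^m\cup\{t\in[0,1]^m:\det D\phi_j^\theta(t)=0\},\qquad Z_j=Z_j^{\theta_0}.
\]
The set $\phi_j(Z_j)$ is null by Sard's theorem.

Take a cell decomposition of $I^m$ compatible with all the sets $\phi_j((0,1)^m)$ and $\phi_j(Z_j)$. Its cells are the graphs of, and the bands between, functions $-1=g_0<g_1<\dots<g_b=1$ on finitely many base cells in $I^{m-1}$. Fix existential formulas for the base cells and for these functions. By $(H_{m-1})$ and Step~1, the deformed base cells still cover $I^{m-1}$, and the formulas still define single-valued functions on them, in the same order. So the deformed graphs and bands $C^\theta$ cover $I^m$. We show that $\chi$ holds on each $C^\theta$.

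Suppose that $C$ is not open. Then some coordinate projection $\pi:\R^m\to\R^{m-1}$ is injective on $C$, and by Step~1 also on $C^\theta$. By $(H_{m-1})$, each point of $\pi(C^\theta)$ has a preimage in $C^\theta$ that satisfies $\chi$. Thus $\chi$ holds on $C^\theta$.

Suppose that $C$ is open. For some $j$, it lies in $\phi_j((0,1)^m)$ and misses $\phi_j(Z_j)$. By Step~1, $C^\theta$ misses $\phi_j^\theta(Z_j^\theta)$. Let $L$ be the interval of $C^\theta$ above a point of its base. Then
\[
L\cap\phi_j^\theta([0,1]^m)=L\cap\phi_j^\theta\bigl([0,1]^m\setminus Z_j^\theta\bigr).
\]
The left side is closed in $L$, and the right side is open in $L$ by the inverse function theorem. By $(H_{m-1})$, for all base points at once, this set contains the midpoint of $L$. So it equals $L$, and $\chi$ holds on $C^\theta$.

\step{Step 3. Conclusion.}
By Steps~1 and~2, for each existential $\varphi$ there is an existential $\varphi'$ such that $\forall x\,(\neg\varphi\Leftrightarrow\varphi')$ persists. Induction on formulas shows that every formula is equivalent to one existential formula in all $M_\theta$ near $M_{\theta_0}$. Now $(H_0)$ gives (a).

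A compact definable set is a finite union of images of patches $\rho_j$, and so it equals $\bigcup_j\rho_j([0,1]^{d_j})$. This equality persists by (a). Since $\rho_j^\theta(t)$ is jointly continuous in $(t,\theta)$, part (b) follows.
\end{proof}

The neighborhood depends on the sentence. We never need $M_\theta$ to be o-minimal for $\theta\ne\theta_0$.

\section{Main Theorems}\label{sec:main}

\subsection{Main results}

\begin{definition}[Global structural stability]\label{def:stable}
A point $\theta\in\cO$ is \emph{globally structurally stable up to size $N$} if, for every $\theta'$ near $\theta$, there are homeomorphisms
\[
h:\cR_N(\theta)\to\cR_N(\theta'),\qquad\kappa:K^2\to K^2,\qquad\Pi\circ h=\kappa\circ\Pi,
\]
such that $h$ preserves types and $\sup_w\|h(w)-w\|+\sup_p|\kappa(p)-p|\to0$ as $\theta'\to\theta$.

It has a \emph{stable diagram up to size $N$} if there are homeomorphisms $\kappa$ of $K^2$, tending uniformly to the identity as $\theta'\to\theta$, such that for every $p$ the sets $\Pi^{-1}(p)\subset\cR_N(\theta)$ and $\Pi^{-1}(\kappa(p))\subset\cR_N(\theta')$ are homeomorphic by a map that preserves types.
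\end{definition}

\begin{theorem}[Global structural stability]\label{thm:global}
Consider the full model or an entropy model, and let $n,N\ge1$. There is an open dense subset of $\cO$ whose points are globally structurally stable up to size $N$. On this subset, the number of solutions in $\cR_N(\theta)$ with given data is bounded, uniformly on $K^2$ and locally uniformly in $\theta$.
\end{theorem}

\begin{theorem}[Constrained models]\label{thm:models}
For any model~\eqref{eq:model} and any $N$, there is an open dense subset of $\cO$ whose points $\theta$ have the following properties.

\textup{(a)} $\theta$ has a stable diagram up to size $N$. There is a finite triangulation of $K^2$ such that $\Pi^{-1}(p)$, with its types, is constant up to homeomorphism on each open simplex.

\textup{(b)} If each datum has finitely many solutions in $\cR_{N^2}(\theta)$, then $\theta$ is globally structurally stable up to size $N$.
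\end{theorem}

\begin{theorem}[Removal of the size bound]\label{thm:nosize}
Consider the full model or an entropy model. For each $\theta$ in an open dense subset of $\cO$ there are $N$ and $\varepsilon>0$ such that $\theta$ is globally structurally stable up to size $N$, and each of the following classes lies in $\cR_N(\theta')$ for all $\theta'$ near $\theta$ and is preserved by $h$ and $h^{-1}$:
\begin{enumerate}
\item[\textup{(i)}] all solutions whose shocks satisfy~\eqref{eq:shock} with strict inequalities, if $F_\theta$ is genuinely nonlinear, that is, $\nabla\lambda_k\cdot r_k\ne0$ on $K$ for all $k$;
\item[\textup{(ii)}] all Liu solutions of oscillation at most $\varepsilon$;
\item[\textup{(iii)}] all Liu solutions, in an entropy model, if $D>0$ for every proper Liu shock of $F_\theta$.
\end{enumerate}
\end{theorem}

\begin{remark}[The $C^2$ topology]\label{rem:C2}
Let $n=1$, and let $F''$ change sign inside an interval $K$. This is a $C^2$-open condition. A $C^2$-small perturbation makes $F$ affine on a short interval. Then an open set of data is solved by one shock with $F'(u_l)=s=F'(u_r)$. This never happens for a nonlinear polynomial flux, and such fluxes are dense. So stable diagrams are not dense in the $C^2$ topology.
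\end{remark}

\subsection{Supporting results}\label{ssec:support}

Fix a model and a nonempty open set $\cO_1\subset\cO$. After shrinking $\cO_1$, we can cover $K$ by finitely many rational boxes $B_j$ and choose a rational $\delta>0$ with the following property. For $\theta\in\cO_1$, the flux, its eigenvalues, and unit eigenvector fields are natural near each $B_j$, and the flows of these fields are natural near $[-\delta,\delta]\times B_j$.

Let $\cE$ consist of these functions and the coefficients of the polynomials that define $K$, together with $\eta$ and $q$ in an entropy model. Fix a point $\theta_0\in\cO_1$ that is generic for $\cE$. Since $\cO_1$ was arbitrary, \emph{it suffices to prove each theorem for all $\theta$ in a neighborhood of $\theta_0$}.

Describe a chain by integer labels for its waves, its states, its shock speeds, and the initial tangents and lengths of its rarefactions. After padding with zeros, the chains of size at most $N$ form a compact subset $X_\theta$ of a fixed Euclidean space. Write $w_x^\theta$ for the profile of $x\in X_\theta$.

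\begin{lemma}[Formulas for solutions]\label{lem:formulas}
The map $(x,\theta)\mapsto w_x^\theta$ is continuous for the distance $\|\cdot\|$. For $\theta$ near $\theta_0$, formulas independent of $\theta$ define in $M_\theta$ the set $X_\theta$, the relation $w_x^\theta=w_y^\theta$, and the set of $x$ whose profile lies in $\cR_N(\theta)$ and has a given type.
\end{lemma}

\begin{proof}
If $(x_j,\theta_j)\to(x,\theta)$, the states, speeds, and arcs converge. So the profiles converge at all but countably many $\xi$, and dominated convergence applies.

An integral curve in $K$ of length at most $N$ consists of at most $N/\delta+1$ pieces of the local flows, with matching tangents. Hence the relation $\gamma(t)=u$ is given by a formula. The definitions in Section~\ref{sec:waves} then translate directly into formulas, except for the connectedness in Liu's condition.

Write $S_z$ for the set~\eqref{eq:liu}, where $z=(u_-,u_+,s)$. At $\theta_0$, parts (b) and (c) of Theorem~\ref{thm:omin} show that the relation of lying in the same component of $S_z$ is definable. They also give a definable family of paths in $S_z$ joining related points. One sentence states that this is an equivalence relation on each $S_z$, that its classes are relatively open, and that these paths are continuous and join related points in $S_z$. This sentence persists. So the same formula defines the connected components for all $\theta$ near $\theta_0$.
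\end{proof}

\begin{proposition}[Finiteness for every datum]\label{prop:finite}
In the full model or an entropy model, every $p\in K^2$ has finitely many solutions in $\cR_N(\theta_0)$, for every $N$.
\end{proposition}

\begin{proposition}[Bounded size]\label{prop:size}
Let $F$ be analytic and strictly hyperbolic on $K$.

\textup{(a)} There are $\varepsilon>0$ and $N$ such that every Liu solution of oscillation at most $\varepsilon$ has size at most $N$.

\textup{(b)} If $F$ has an entropy pair with $D>0$ for every proper Liu shock, then the sizes of all Liu solutions are bounded.
\end{proposition}

Proposition~\ref{prop:finite} is proved in Section~\ref{ssec:finite}, and Proposition~\ref{prop:size} in Appendix~\ref{app:size}. For piecewise genuinely nonlinear or nondegenerate fluxes, it is known that small Riemann data are solved with finitely many waves~\cite{IL,GL}. We include a proof of (a) because we need a uniform bound.

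\subsection{Proof of Theorem~\ref{thm:models}}

\begin{proof}
At $\theta_0$, equality of profiles is a closed definable equivalence relation on the compact set $X_{\theta_0}$. By Theorem~\ref{thm:omin}(d), its quotient is a compact definable set $Y$. The data map $\Pi:Y\to K^2$ is continuous and definable. Label each point of $Y$ by its type, with one more label for profiles outside $\cR_N(\theta_0)$.

By Theorem~\ref{thm:omin}(b,c), there are a finite complex $\Sigma$ and a definable homeomorphism $\mathbf b:K^2\to|\Sigma|$ such that $\Pi$ is definably trivial over each open simplex, compatibly with the labels. We realize all complexes with integer vertices, so that they are their own deformations.

\step{(A) Persistence of the diagram.}
For each open simplex $e$ of $\Sigma$, triangulate the fiber over $e$ by a complex $\Lambda_e$ whose open simplices carry labels. This gives a definable map $\mathbf a_e$ into $|\Lambda_e|$ with the following property. For each $p\in\mathbf b^{-1}(e)$, its restriction to the chains with data $p$ is continuous and onto, preserves labels, and identifies exactly the chains with equal profiles.

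By Lemma~\ref{lem:formulas}, this property is a sentence. So is the assertion that $\mathbf b$ is a homeomorphism. Both persist by Theorem~\ref{thm:transfer}. For $\theta$ near $\theta_0$ and $\mathbf b^\theta(p)\in e$, the set of profiles with data $p$ and the space $|\Lambda_e|$ are Hausdorff continuous images of one compact space, with the same identifications. They are therefore homeomorphic, with labels preserved.

Put $\kappa=(\mathbf b^{\theta'})^{-1}\circ\mathbf b^\theta$. The graph of $\mathbf b^\theta$ varies continuously by Theorem~\ref{thm:transfer}(b), so $\kappa$ tends uniformly to the identity as $\theta'\to\theta$. This proves (a).

\step{(B) Triangulation of a finite data map.}
Shrink the neighborhood so that (A) also holds with $N^2$ in place of $N$. Then the hypothesis of (b) holds at one of its points only if it holds at $\theta_0$. Assume that it does. By Lemma~\ref{lem:chains}(b), $\Pi:Y\to K^2$ has finite fibers. Such maps can be triangulated, as Hardt~\cite{Hardt} showed in the subanalytic case. We recall why this can be done definably.

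Identify $K^2$ with $|\Sigma|$. Over an open simplex $e$, the set $Y$ consists of finitely many disjoint sheets, each the image of a continuous section. At a boundary point of $e$, the cluster set of a section is nonempty and connected, because $Y$ is compact and $e$ is convex. It lies in a finite fiber, so it is one point. Thus each section extends continuously to $\bar e$. On each open face the extension follows one sheet, which we call a face of the given sheet.

Let $\Lambda$ be the complex whose vertices are the sheets and whose simplices are the sets of sheets totally ordered by the face relation. Lifting the barycentric subdivision of $\Sigma$ by the extended sections gives a definable homeomorphism $|\Lambda|\to Y$. It turns $\Pi$ into a simplicial map $P$ to that subdivision. Hence there is a definable continuous surjection $\mathbf a:X_{\theta_0}\to|\Lambda|$ that preserves labels, identifies exactly the chains with equal profiles, and satisfies
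\[
P(\mathbf a(x))=\mathbf b(\Pi(w_x)).
\]

\step{(C) Persistence of the triangulation.}
These properties of $\mathbf a$ form a sentence, which persists. As in (A), the map $\mathbf a^\theta$ induces a homeomorphism from the profiles of $X_\theta$ onto $|\Lambda|$. Define $h(w_x^\theta)=w_y^{\theta'}$ whenever $\mathbf a^\theta(x)=\mathbf a^{\theta'}(y)$. This is a homeomorphism that preserves labels, so it restricts to the sets $\cR_N$. It satisfies $\Pi\circ h=\kappa\circ\Pi$.

Finally, let $\theta_j\to\theta$ and $\mathbf a^\theta(x_j)=\mathbf a^{\theta_j}(y_j)$. Apply Theorem~\ref{thm:transfer}(b) to the graph of $\mathbf a$. Along a subsequence, $x_j\to x$ and $y_j\to y$ with $x,y\in X_\theta$ and $\mathbf a^\theta(x)=\mathbf a^\theta(y)$. By Lemma~\ref{lem:formulas}, $\|w_{x_j}^\theta-w_{y_j}^{\theta_j}\|\to0$ along it. Hence $h$ tends uniformly to the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}\label{ssec:finite}

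Given Proposition~\ref{prop:finite}, parts (B) and (C) above apply at $\theta_0$. They give global structural stability, and the number of sheets bounds the number of solutions. It remains to prove the proposition.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose that $F=F_{\theta_0}$ has infinitely many reduced chains with $m$ waves, bounded lengths, and the same data $p$. Take $m$ minimal over all data and all length bounds. A single proper wave is determined by its end states up to finitely many choices, so $m\ge2$.

We may fix the kind and a family $k_i$ of each wave. The resulting set of chains is bounded, definable, and infinite. By Lemma~\ref{lem:param}, it contains a nonconstant curve $x(\tau)$ of class $\cQ$. We let $\tau$ range over a small compact interval. A nonconstant analytic function of $\tau$ takes each value finitely often.

\step{Step 1. Consequences of minimality.}
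No intermediate state $u^{(i)}(\tau)$ is constant. Otherwise we could cut the chains there, and one of the two parts would be an infinite family with fewer waves.

No two intermediate states $u^{(i)}$ and $u^{(j)}$, $i<j$, agree identically. Otherwise $j\ge i+2$, so $\omega_{i+1}^-<\omega_j^+$. Deleting waves $i+1,\dots,j$ would leave reduced chains with fewer waves and a moving state.

Call wave $i$ \emph{interior} if $1<i<m$. For an interior rarefaction, fix a speed $\xi_i\in(\omega_i^-,\omega_i^+)$ valid for all $\tau$, and let $v_i(\tau)$ be its point with that speed. Then $v_i$ takes each value only finitely often. Otherwise, cutting at that value would give infinitely many chains with $i<m$ waves and fixed data, because $u^{(1)}$ moves.

\step{Step 2. The objective map.}
Let $y$ collect the intermediate states, the shock speeds $s_i$, and the lengths $\ell_i$. It has $n(m-1)+m$ components. Form a map $J(y,p,\theta)$ with the rows
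\begin{align*}
&F_\theta(u^{(i)})-F_\theta(u^{(i-1)})-s_i(u^{(i)}-u^{(i-1)})&&\text{for a shock},\\
&u^{(i)}-\Phi_i(\ell_i,u^{(i-1)},\theta)&&\text{for a rarefaction},\\
&s-\lambda_{k_i}(u^{(i)},\theta)&&\text{if }k_i=k_{i+1}.
\end{align*}
Here $\Phi_i$ is the flow of $r_{k_i}$, oriented along the wave. It is a finite composition of flows in $\cE$. If $k_i=k_{i+1}$, Lemma~\ref{lem:chains}(a) shows that exactly one of waves $i$ and $i+1$ is a shock, and $s$ denotes its speed. We call these last rows sonic.

The families are nondecreasing, so there are at least $m-n$ sonic rows. Thus $J$ has at least as many components as $y$. It vanishes along $y(\tau)$, and we may assume that $y'(\tau)\ne0$. So $D_yJ$ has a kernel, and therefore a nonzero left null vector $\psi(\tau)$.

The curve $y(\tau)$ and the constant $p$ are of class $\cQ$. By faithfulness,
\[
J(y^\theta(\tau),p^\theta,\theta)=0\qquad\text{for $\theta$ near $\theta_0$}.
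\]
Put $\theta=\theta_0+t\zeta$ with $\zeta\in\cA$, and differentiate at $t=0$. The flux varies by $H=\zeta$ in the full model, and by $H=\nabla\zeta\circ\nabla\eta$ in an entropy model. Multiplication by $\psi(\tau)$ gives
\[
T_\tau(H):=\psi(\tau)\,D_FJ[H]=-\psi(\tau)\,D_pJ\;\frac{d}{dt}\Big|_{t=0}p^{\theta_0+t\zeta}.
\]
The last factor lies in $\R^{2n}$ and does not depend on $\tau$. Hence any $2n+1$ of the functionals $T_\tau$ are linearly dependent. By density and formula~\eqref{eq:T} below, this remains so when $\zeta$ ranges over all of $\cV$.

\step{Step 3. The adjoint solution.}
Let $\psi_i$ be the part of $\psi$ that multiplies wave $i$. Let $\mu_i$ multiply the sonic row at $u^{(i)}$, with $\mu_i=0$ if there is no such row. For a shock, put $\alpha_i^-=\alpha_i^+=\psi_i$.

For a rarefaction $\gamma$, drop the family index, and solve $\dot\beta=-\beta\,Dr$ along $\gamma$ with $\beta(\ell_i)=\psi_i$. The product $\beta r$ is constant, and it vanishes by the $\ell_i$ column of $\psi D_yJ=0$. So there is a unique row vector $\alpha(t)$ with
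\[
\alpha(A-\lambda)=\beta,\qquad\alpha r=0.
\]
Put $\alpha_i^-=\alpha(0)$ and $\alpha_i^+=\alpha(\ell_i)$. Differentiating $(A-\lambda)r=0$ in a direction $z$ gives $-\beta\,Dr\,z=\alpha\,D^2F(r,z)$. Differentiating $\beta=\alpha(A-\lambda)$ in $t$ now yields
\begin{equation}\label{eq:adjoint}
\dot\alpha\,(A-\lambda)=\dot\lambda\,\alpha.
\end{equation}
The variation $\delta r$ caused by $H$ satisfies $(A-\lambda)\delta r=-(DH-\delta\lambda)r$. Therefore $\beta\,\delta r=-\alpha\,\frac{d}{dt}H(\gamma)$.

Variation of constants and an integration by parts show that a rarefaction contributes
\begin{equation}\label{eq:wave}
\alpha_i^+\bigl[(A(u^{(i)})-\omega_i^+)\delta u^{(i)}+H(u^{(i)})\bigr]
-\alpha_i^-\bigl[(A(u^{(i-1)})-\omega_i^-)\delta u^{(i-1)}+H(u^{(i-1)})\bigr]
\end{equation}
and $-\int\dot\alpha\,H(\gamma)\,dt$ to the variation of $\psi J$ in the states and the flux. A shock contributes~\eqref{eq:wave} alone. Thus
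\begin{equation}\label{eq:T}
T_\tau(H)=\sum_{i=1}^m\bigl[\alpha_i^+H(u^{(i)})-\alpha_i^-H(u^{(i-1)})\bigr]
-\sum_{\text{rarefactions}}\int\dot\alpha\,H(\gamma)\,dt
-\sum_{i=1}^{m-1}\mu_i\,(l_{k_i}\,DH\,r_{k_i})(u^{(i)}).
\end{equation}
For each wave, the vectors $\psi_i$, $\alpha_i^-$, and $\alpha_i^+$ are all zero or all nonzero.

\step{Step 4. Localization.}
Choose $\tau_1,\dots,\tau_d$, $d\ge1$, such that the $T_{\tau_j}$ span all the $T_\tau$. Let $Z_0$ be the finite set of states of the chains $x(\tau_j)$, and let $Z$ be the union of $Z_0$ and their arcs. By Step~1, all but finitely many $\tau$ have two properties. The intermediate states of $x(\tau)$ are distinct and lie outside $Z_0$. Also, no $v_i(\tau)$ lies on a $k_i$-arc of $Z$, since each such arc has at most one point of speed $\xi_i$. Fix such a $\tau$.

Let $v=u^{(i)}$ be an intermediate state. Since $T_\tau$ is a combination of the $T_{\tau_j}$, there is a finite vector measure $\nu$ without atoms such that
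\[
(\alpha_i^+-\alpha_{i+1}^-)H(v)-\mu_i\,(l_{k_i}\,DH\,r_{k_i})(v)=\int H\cdot d\nu
\]
for all variations $H$ supported near $v$. Take $H(u)=\zeta_1((u-v)/t)$ in the full model, or $H(u)=\nabla\zeta_1((\nabla\eta(u)-\nabla\eta(v))/t)$ in an entropy model, with $\zeta_1$ compactly supported. The right side tends to $0$ as $t\to0$. In both models we can make $l_{k_i}DH\,r_{k_i}$ a nonzero multiple of $1/t$ at $v$, and we can prescribe $H(v)$. Hence $\mu_i=0$ and $\alpha_i^+=\alpha_{i+1}^-$. By~\eqref{eq:wave}, the $u^{(i)}$ columns of $\psi D_yJ=0$ now read
\begin{equation}\label{eq:gap}
(\omega_{i+1}^--\omega_i^+)\,\alpha_i^+=0.
\end{equation}
If one $\psi_i$ vanished, the equalities $\alpha_i^+=\alpha_{i+1}^-$ would give $\psi=0$. So no $\psi_i$ vanishes, and~\eqref{eq:gap} gives $\omega_i^+=\omega_{i+1}^-$ for all $i$. By continuity, these equalities hold for all $\tau$.

Suppose that wave $i$ is an interior rarefaction. Near $v_i(\tau)$ it misses the $k_i$-arcs of $Z$ and the other $k_i$-arcs of $x(\tau)$. It meets arcs of other families in finitely many points, since the tangent lines differ. So it has an open subarc on which only its own integral contributes to~\eqref{eq:T} and which is disjoint from $Z$. Thus $\int\dot\alpha\,H(\gamma)\,dt=0$ for variations supported near a point of this subarc.

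In the full model this gives $\dot\alpha=0$ there. In an entropy model, use potentials $\zeta$ that vanish on the curve $\nabla\eta(\gamma)$ and have arbitrary normal derivative. They show that $\dot\alpha$ is parallel to $r^TD^2\eta$, which is a left eigenvector for $\lambda$. In both cases~\eqref{eq:adjoint} gives $\dot\lambda\alpha=0$. Since $\lambda$ is strictly increasing, $\alpha$ vanishes somewhere, and so $\psi_i=0$. This contradiction shows that there is no interior rarefaction.

\step{Step 5. The remaining patterns.}
The chain is reduced and has no gaps in speed, so shocks and rarefactions alternate. By Step~4 it consists of one shock, with a rarefaction attached on one or both sides. Each state $u_\pm(\tau)$ of the shock is either fixed or moves on a fixed integral curve whose eigenvalue at $u_\pm$ is $s(\tau)$. In both cases $(A(u_\pm)-s)u_\pm'=0$. Differentiating~\eqref{eq:shock} gives $s'(u_+-u_-)=0$, so $s$ is constant. The eigenvalue is strictly monotone on each rarefaction, so $u_-$ and $u_+$ are constant. This contradicts Step~1.
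\end{proof}

\subsection{Proof of Theorem~\ref{thm:nosize}}

\begin{proof}
The hypotheses in (i) and (iii) are sentences, so their truth values are constant near $\theta_0$. At $\theta_0$, each class whose hypothesis holds has bounded size. For (ii) and (iii) this is Proposition~\ref{prop:size}, with $\varepsilon$ rational. For (i), Lemma~\ref{lem:chains}(a) shows that the families strictly increase, so there are at most $n$ waves. Genuine nonlinearity on the compact set $K$ bounds the lengths. Let $N$ be a common bound.

Suppose that, for some $\theta$, one of these classes contains a solution of size greater than $N$. Then it contains one of size in $(N,N+1]$. Indeed, take a subarc of a rarefaction longer than $N$ if there is one, and the first $N+1$ waves otherwise. The absence of such solutions is a true sentence by Lemma~\ref{lem:formulas}, so it persists. Thus the classes lie in $\cR_N(\theta)$ for all $\theta$ near $\theta_0$.

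Classes (i) and (iii) are unions of types. For (ii), add the definable condition ``oscillation at most $\varepsilon$'' to the labels in the proof of Theorem~\ref{thm:models}. That proof and Proposition~\ref{prop:finite} give the required maps $h$ and $\kappa$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Gas dynamics and elasticity}

The $p$-system in the variables $(\tau,v)$ has flux $(-v,\theta(\tau))$. The Lagrangian Euler equations in the variables $(\tau,v,E)$ have flux $(-v,p,pv)$ with $p=\theta(\tau,E-v^2/2)$. Plane hyperelastic waves have flux $(-v,-\nabla\theta(z))$, with strain $z$ and velocity $v$ in $\R^3$.

All three are of the form~\eqref{eq:model}. By Theorem~\ref{thm:models}, an open dense set of equations of state, or of stored energies, has a stable diagram up to any given size on a compact region of strict hyperbolicity. No convexity of the pressure is required. In the Euler equations the middle field is linearly degenerate for every $\theta$. This causes no difficulty, because Theorem~\ref{thm:transfer} allows identities that hold throughout a model.

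\subsection{Particle-laden thin films}

The polydisperse model in~\cite{TBn} has conserved variables $(h,h\phi_1,\dots,h\phi_{n-1})$, with $h>0$, and flux $h^3\theta(\phi_1,\dots,\phi_{n-1})$. It is also of the form~\eqref{eq:model}. For generic $\theta$, Theorem~\ref{thm:models} therefore covers its composite waves and all transitions between wave patterns, up to any given size. Of the three hypotheses in~\cite{TBn}, only strict hyperbolicity remains.

\subsection{Approximate and learned fluxes}

An interpolated or learned flux is used for many data at once. It therefore needs a tolerance that does not shrink as the data approach a transition.

\begin{corollary}
Let $\theta$ have a stable diagram up to size $N$, and fix a set of types. Suppose that each datum in a relatively open set $P\subset K^2$ has exactly $j$ solutions of these types in $\cR_N(\theta)$. For every compact $P'\subset P$, the same holds on $P'$ for all $\theta'$ near $\theta$.
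\end{corollary}

\begin{proof}
For $\theta'$ near $\theta$, we have $\kappa^{-1}(P')\subset P$.
\end{proof}

With $j=1$, this transfers existence and uniqueness to the approximate flux. Every neighborhood of $\theta$ contains a ball of some $C^r$ norm on a compact set, so one $C^r$ tolerance serves all data in $P'$.

\section{Conclusion and Future Work}\label{sec:end}

For a generic strictly hyperbolic flux, the Riemann problem of bounded size on a compact set of states is described by a finite simplicial map, and this map does not change under small perturbations. The result holds for every $n$ and includes degeneracies of every codimension.

Three questions remain. First, the proof is not effective. It does not decide whether a given flux is stable, and it does not bound the number of derivatives needed. Second, we do not know whether the size bound can be removed for strong waves without genuine nonlinearity or strict dissipation. Third, our method does not cover the viscous profile criterion or rarefactions that reach an umbilic point. Both involve trajectories that approach singular points of a vector field, and these are not described by the finite-time flows used here.

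\appendix

\section{Background from tame geometry}\label{app:background}

\begin{theorem}[Bierstone--Milman {\cite[\S3 and Theorem~5.9]{BM}}]\label{thm:BM}
Let $\cQ$ assign to each open set in each $\R^k$ an algebra of analytic functions that contains the polynomials. Suppose that $\cQ$ is closed under composition, differentiation, and local inverses of maps. Suppose also that it is closed under division by $x_i-a_i$ of functions that vanish on $\{x_i=a_i\}$. Let $f$ be of class $\cQ$ near a compact set and nowhere locally zero. Over a neighborhood of that set there is a finite composition $\rho$ of blowings-up with smooth centers of class $\cQ$ such that $f\circ\rho$ is, near each point, a monomial times a nonvanishing function in coordinates of class $\cQ$.
\end{theorem}

The map $\rho$ is proper and onto. If $f$ is a product, each factor also becomes a monomial times a unit, by unique factorization of analytic germs. These units are of class $\cQ$ by the division property.

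\begin{theorem}[Gabrielov~\cite{Gabrielov}; see also~\cite{RSW}]\label{thm:Gab}
Expand the ordered real field by all real constants and by a family of functions that are analytic near compact boxes and restricted to them. If the family is closed under partial differentiation, every formula is equivalent to an existential formula.
\end{theorem}

This structure is a reduct of $\R_{\mathrm{an}}$, so it is o-minimal~\cite{DvdD}. That is, each definable subset of $\R$ is a finite union of points and intervals.

\begin{theorem}[{\cite[Chapters 3, 8, 9, and 10]{vdD}}]\label{thm:omin}
The following hold in an o-minimal expansion of the real field. Parts \textup{(a)--(c)} hold compatibly with any finite list of definable subsets.
\begin{enumerate}
\item[\textup{(a)}] $\R^m$ has a finite cell decomposition. Its cells are graphs of, and bands between, continuous definable functions on cells of $\R^{m-1}$. A cell that is not open projects injectively to a coordinate hyperplane.
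\item[\textup{(b)}] A definable set is definably homeomorphic to a union of open simplices of a finite complex, and to a whole complex if it is compact.
\item[\textup{(c)}] The target of a continuous definable map has a finite definable partition such that, over each piece, the map is definably homeomorphic to the projection of a product.
\item[\textup{(d)}] For a closed definable equivalence relation on a compact definable set, there is a continuous definable map into a Euclidean space whose nonempty fibers are the equivalence classes.
\end{enumerate}
\end{theorem}

\section{Proofs of auxiliary results}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:param}}\label{app:param}

\begin{proof}
(a) Apply Theorem~\ref{thm:BM} to the product of the affine functions defining $B$ and those $f_i$ that are not identically zero. Cover the compact set $\rho^{-1}(B)$ by finitely many small coordinate cubes, near whose closures each factor is a monomial times a unit. In each cube, $\rho^{-1}(S)$ is a union of sets on which every coordinate has a fixed sign in $\{-1,0,1\}$. Each such set is a linear image of some $(0,1)^d$. If $S$ satisfies a nontrivial defining equation, some coordinate must vanish, and so $d<k$.

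(b) Let $\rho$ be a $d$-patch in $S$, and put $\phi=\pi\circ\rho$. We cover $\phi((0,1)^d)$ by induction on $d$. If $d\phi_1\wedge\dots\wedge d\phi_m\equiv0$, this set is null by Sard's theorem. Otherwise $d\ge m$, and the case $d=m$ is immediate.

Let $d>m$, and put $b_0=\prod_it_i(1-t_i)$ and $b_i=(1+t_i)b_0$. The differentials of $b_0,\dots,b_d$ span the cotangent space at each point of $(0,1)^d$. So one of these functions, $b$, satisfies
\[
\vartheta:=db\wedge d\phi_1\wedge\dots\wedge d\phi_m\not\equiv0.
\]
The function $b$ is positive in the open cube and zero on its boundary. It therefore attains a maximum on each nonempty fiber of $\phi$ in the open cube, and $\vartheta=0$ at that point. Thus the basic set $\{t\in(0,1)^d:|\vartheta|^2=0\}$ has the same image under $\phi$ as the open cube. By (a), it is covered by patches of dimension less than $d$. Compose them with $\rho$ and apply the induction hypothesis.
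\end{proof}

\subsection{Proof of Proposition~\ref{prop:size}}\label{app:size}

\begin{proof}[Proof of \textup{(a)}]
By compactness, it suffices to treat solutions in a small neighborhood of a point $u_*\in K$. Fix $k$, and let $\lambda_*,l,r$ be the eigenvalue and eigenvectors of family $k$ at $u_*$. Along a $k$-rarefaction, $|l\dot\gamma|\ge1/2$, so lengths are bounded. By Lemma~\ref{lem:chains}(a), it remains to bound the number of shocks in a run of at least two consecutive $k$-waves. Shocks and rarefactions alternate in such a run, with no gaps in speed.

\step{Step 1. Scalar reduction.}
For $(v,\xi,c)$ near $(lu_*,\lambda_*,F(u_*)-\lambda_*u_*)$, the implicit function theorem gives analytic functions $W(v,\xi,c)\in\R^n$ and $g(v,\xi,c)\in\R$ with
\[
lW=v,\qquad F(W)-\xi W-c=g\,r.
\]
At the base point, $\partial_vW=r$. Let $w$ be a Riemann solution near $u_*$, and put $c(\xi)=F(w(\xi))-\xi w(\xi)$. Then $c$ is Lipschitz, $c'=-w$, and $w=W(lw,\xi,c)$ for $\xi$ near $\lambda_*$. Put $\Gamma(v,\xi)=g(v,\xi,c(\xi))$. Let $\tilde l$ be the row vector near $l$ that annihilates $(A(W)-\xi)\ker l$ and satisfies $\tilde lr=1$. Differentiation gives
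\begin{equation}\label{eq:Gamma}
\partial_\xi\Gamma=-\tilde l\,(W-w)=(1+o(1))\,\bigl(lw(\xi)-v\bigr),
\end{equation}
where $o(1)$ is small with the neighborhood.

Consider a Liu $k$-shock. Its set~\eqref{eq:liu} lies near $u_*$, and so it splits into $n$ closed branches that meet only at $u_-$, according to the eigenvalue near $\sigma$. The states $u_\pm$ are connected within branch $k$. So each $v$ strictly between $lu_-$ and $lu_+$ is attained on that branch with a speed $\sigma\ge s$. Apply~\eqref{eq:Gamma} to the constant solution $u_-$, whose function $\Gamma$ vanishes at $(v,\sigma)$. At $\xi=s$ this function agrees with that of $w$. We obtain Oleinik's inequality
\begin{equation}\label{eq:oleinik}
(lu_+-lu_-)\,\Gamma(v,s)\ge0.
\end{equation}

\step{Step 2. Monotonicity.}
The quantity $lw$ is strictly monotone across each wave of the run. Suppose that it increases across one wave and decreases across the next. A level $v$ just below the maximum is crossed upward at a speed $\xi_1$ and downward at a speed $\xi_2$. One of the two waves is a rarefaction, so $\xi_1<\xi_2$. We have $\Gamma=0$ at a continuous crossing, and~\eqref{eq:oleinik} holds at a shock. Hence $\Gamma(v,\xi_1)\ge0\ge\Gamma(v,\xi_2)$. This contradicts~\eqref{eq:Gamma}. A minimum is excluded in the same way.

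We can therefore parametrize the run by $v$. The speed $\xi(v)$ is continuous, piecewise analytic, and constant across shocks.

\step{Step 3. A linear system.}
Put $y_j(v)=(\partial_v^jg)(v,\xi(v),c(\xi(v)))$. On rarefactions, $A(w)-\xi$ has a null vector near $r$, so $y_1=0$. Differentiating this identity and using~\eqref{eq:Gamma} gives $\xi'=(1+o(1))y_2$. On shocks, $\xi'=0$. Hence
\[
y_j'=y_{j+1}+a_jy_2,
\]
with $a_j$ piecewise continuous and bounded independently of the solution.

The ring of analytic germs is Noetherian. So for some $d\ge1$, the germ $\partial_v^{d+2}g$ is an analytic combination of $\partial_v^2g,\dots,\partial_v^{d+1}g$. Thus $y=(y_2,\dots,y_{d+1})^T$ solves $y'=Ey$, where $E$ is uniformly bounded, has ones on the first superdiagonal, and has zeros above it. The run contains a proper rarefaction, so $y\not\equiv0$.

On each shock, $y_0$ vanishes at both ends and $y_1$ vanishes at one end at least. By Rolle's theorem, $y_2$ has a zero inside each shock interval.

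\step{Step 4. Counting zeros.}
We use the classical factorization argument for disconjugacy. The interval of $v$ is short, so a fundamental matrix stays near the identity. Write it as $LR$, with $L$ lower triangular near the identity and $R$ unipotent upper triangular. Then
\[
R'R^{-1}=L^{-1}EL-L^{-1}L'.
\]
The left side is strictly upper triangular. The right side vanishes above the first superdiagonal, where its entries are $L_{j+1,j+1}/L_{jj}>0$. So $z=L^{-1}y$ satisfies $z_j'=(L_{j+1,j+1}/L_{jj})z_{j+1}$ for $j<d$, and $z_d'=0$. If $z_1=y_2/L_{11}$ had $d$ zeros, Rolle's theorem would give $z\equiv0$. Hence the run has fewer than $d$ shocks.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
No eigenvalue $\lambda_k$ is constant on a nontrivial integral arc of $r_k$ in $K$. Otherwise a short piece of the arc would give a proper Liu shock with $D=0$. By compactness, for each $a>0$ there is $b>0$ such that the speed increases by at least $b$ along every rarefaction of length $a$. Since speeds are bounded, so are the lengths of rarefactions.

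Hausdorff limits of compact connected sets are connected. So the Liu shocks with $|u_+-u_-|\ge a$ form a compact set, and $D\ge b$ on it after decreasing $b$. The function $q(w)-\xi\eta(w)$ has derivative $-\eta(w)$ between shocks and jumps by $-D$ at each shock. Hence the total dissipation of a solution is bounded.

Take $a=\varepsilon/(N+1)$, with $\varepsilon$ and $N$ from (a). The number of waves with length or jump at least $a$ is bounded by the two preceding paragraphs. By (a), there are never $N+1$ consecutive smaller waves. So the total number of waves is bounded.
\end{proof}

\end{document}
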